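\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Product Constructions Are Never Optimal for Linear Systems of Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Subsets of $\F_q^n$ are studied that contain no nonconstant solution of a given translation-invariant system of linear equations. Powers of such a set are again solution-free. Hametner and Tyrrell showed that, for a single equation of genus one, these powers are never asymptotically optimal, and they conjectured the same for every non-degenerate system of genus one. The conjecture is proved here. For an $m$ depending only on $q$ and the number of variables, every nonempty solution-free set $A\subseteq\F_q^n$ yields a solution-free set of size $|A|^m+1$ in $\F_q^{mn}$. The proof introduces relay products, which rearrange a power of $A$ so that one more point fits. It is also shown that, for an arbitrary translation-invariant system over a finite abelian group, the capacity is attained at a finite length exactly when an elementary coset bound is attained. Finally, the Shannon capacity of a vertex-transitive $s$-uniform hypergraph with $s\ge3$ and at least one edge is never attained at a finite power.
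\end{abstract}

\section{Introduction}

Many extremal problems ask for the largest subset of $\F_q^n$ that avoids a linear pattern, such as an arithmetic progression of length $k$ or a corner. If $A$ avoids one of these patterns, then so does every Cartesian power of $A$. The largest size therefore grows at a well-defined exponential rate, called the \emph{capacity}, and each finite example gives a lower bound on it. We ask whether a single finite example can give the capacity exactly.

For patterns on two points this can happen. The Shannon capacity of the pentagon is $\sqrt5$, and it is attained by a code of length two \cite{Shannon,Lovasz}. Patterns on three or more points behave differently. Consider caps, the subsets of $\F_3^n$ that contain no line. The set $\{0,1\}$ is a cap, so $\{0,1\}^3$ is a cap of size 8. No point can be added to this cube, and yet $\F_3^3$ has a cap of size 9. As we will see, the larger cap arises by rearranging the cube, with no change in size, until the origin can be added. Such a rearrangement turns out to exist for any solution-free set and any non-degenerate system of genus one.

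The problem for a system does not reduce to the problem for its equations. A set with no four-term progression may contain many solutions of $x_1+x_3=2x_2$ and many of $x_2+x_4=2x_3$. All we know is that the two equations have no common nonconstant solution in the set. A system also has fewer symmetries than an equation, since one cannot in general compensate for a translation of one variable by translating just one other. Our construction therefore uses almost no algebra. It needs only two solution-free sets of equal size and a point that lies in one but not the other.

\subsection{Related Work}

The closest earlier result is due to Hametner and Tyrrell \cite{HT}. They proved that if $A\subseteq\F_q^n$ has no nontrivial solution to a single translation-invariant equation of genus one, then some solution-free $B\subseteq\F_q^N$ satisfies $|B|^{1/N}>|A|^{1/n}$. In particular, no fixed cap determines the capacity of caps. They conjectured that the same holds for every non-degenerate translation-invariant system of genus one \cite[Conjecture~4.4]{HT}. The notion of genus is due to Ruzsa \cite{Ruzsa}.

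The idea of improving a product by using different caps in different places, and then adjoining exceptional words, goes back to Calderbank and Fishburn \cite{CF} and Edel \cite{Edel}. It was developed further in \cite{Tyrrell,FunSearch}, and we use it here. Those works start from particular sets with additional properties, whereas we must start from an arbitrary one. Upper bounds on the capacity of three-variable equations come from the polynomial method \cite{EG}. We make no use of them.

Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ} treat these problems as instances of the Shannon capacity of a directed hypergraph. They obtain lower bounds from combinatorial degenerations, a method also used in \cite{HS}. For graphs, the question of attaining the capacity at a finite power is studied in \cite{GW,AL}.

Three further ingredients are borrowed. The two-coordinate loop of Sec.~\ref{sec:cap} is a pair of rules with no common fixed point, of the kind familiar from hat puzzles and guessing games \cite{Riis}. Coloring a vector by its first nonzero coordinate is the device in Rado's theorem \cite{Rado}. The perfect hash families we use are standard \cite{FK}.

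\subsection{Main Results}

We prove the conjecture of Hametner and Tyrrell by replacing the Cartesian power $A^m$ with a \emph{relay product}. This is a solution-free set of the same size that is built from $A$ and a second set $A'$. It has three features.
\begin{enumerate}
\item \emph{Adaptive order:} Each coordinate of a word is drawn from $A$ or from $A'$, depending on coordinates already drawn. Different groups of words draw their coordinates in different orders. This costs nothing in size.
\item \emph{Calls:} Fix $z\in A\setminus A'$. The word to be added is $(z,\ldots,z)$. In a solution involving this word, any coordinate at which every entry uses $A$ is constantly $z$. An entry that uses $A'$ instead, which we describe as making a \emph{call}, forces a second entry away from $z$ as well.
\item \emph{Relays:} We cannot control which entry is forced away from $z$. So we arrange the coordinates in a tree along which a call is passed on, and we choose the rules so that it can neither stop nor return.
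\end{enumerate}

The results are stated in Sec.~\ref{sec:main}. Besides the conjecture, they cover systems of any genus over any finite abelian group, and hypergraphs with no algebraic structure. We work through two examples in Sec.~\ref{sec:cap} and~\ref{sec:ap}, give the general construction in Sec.~\ref{sec:relay}, and complete the proofs in Sec.~\ref{sec:proofs}. Sec.~\ref{sec:sharp} shows that the capacity can be attained when the genus condition fails.

\section{Problem Formulation}\label{sec:form}

Let $V$ be a nonempty finite alphabet, let $s\ge2$, and let $R\subseteq V^s$ be a relation containing all constant tuples. A tuple $(x^1,\ldots,x^s)$ of words in $V^n$ is a \emph{solution} if its restriction to each coordinate lies in $R$. The words $x^i$ are its \emph{entries}. A set $A\subseteq V^n$ is \emph{free} if every solution with all entries in $A$ is constant. Let $\alpha(n)$ be the largest size of a free subset of $V^n$. We often regard $V^n$, with its solutions, as a new alphabet, and identify $(V^n)^m$ with $V^{nm}$.

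\begin{lemma}\label{lemma:fiber}
Let $I$ and $J$ be disjoint sets of coordinates. Let $X\subseteq V^I$ be free, and for each $x\in X$ let $Y_x\subseteq V^J$ be free. Then $\{(x,y):x\in X,\ y\in Y_x\}$ is free.
\end{lemma}
\begin{IEEEproof}
Restricting a solution to $I$ gives a solution in $X$, so all entries have the same part $x$. Restricting it to $J$ then gives a solution in $Y_x$, which is also constant.
\end{IEEEproof}

In particular $\alpha(n+n')\ge\alpha(n)\alpha(n')$. By Fekete's lemma, the \emph{capacity}
\beq \Theta=\lim_{n\to\infty}\alpha(n)^{1/n}=\sup_n\alpha(n)^{1/n}\eeq
exists. We say that it is \emph{attained} if $\alpha(n)=\Theta^n$ for some $n$. If the nonconstant tuples of $R$ are viewed as the edges of a directed hypergraph, then $\Theta$ is the Shannon capacity of that hypergraph \cite{CFTZ}.

We call $R$ \emph{non-degenerate} if it contains a nonconstant tuple. We say that $R$ has \emph{genus one} if none of its tuples takes exactly two values. Both properties pass to $V^n$. For the second, note that a tuple taking exactly two values in $V^n$ also takes exactly two values at any coordinate where those two words differ.

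Our main case is that $V=G$ is a finite abelian group and $R$ is the solution set of
\beq \sum_{j=1}^s c_{ij}x_j=0,\qquad i=1,\ldots,t,\label{eq:system}\eeq
where the $c_{ij}$ are endomorphisms of $G$. They may be integers, for instance, or elements of $\F_q$ when $G=\F_q$. The system is \emph{translation-invariant} if $\sum_jc_{ij}=0$ for every $i$, which we always assume. Translates of free sets are then free. For a nonempty proper subset $S$ of $\{1,\ldots,s\}$, define the subgroup
\beq G_S=\Big\{d\in G:\sum_{j\in S}c_{ij}d=0\text{ for all }i\Big\}.\eeq
The tuple equal to $a+d$ on $S$ and to $a$ elsewhere is a solution in $G^n$ exactly when $d\in G_S^n$. Hence the system has genus one exactly when every $G_S$ is trivial. Over $\F_q$ this is the usual condition: there is no nonempty proper set of variables whose coefficients sum to zero in every equation.

\section{Coset Upper Bound}\label{sec:coset}

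Solutions that take two values restrict a free set in an obvious way. Let
\beq \Lambda=\min_S\frac{|G|}{|G_S|},\eeq
where $S$ ranges over the nonempty proper subsets of $\{1,\ldots,s\}$.

\begin{theorem}\label{thm:coset}
For every translation-invariant system over $G$ and every $n$, we have $\alpha(n)\le\Lambda^n$.
\end{theorem}
\begin{IEEEproof}
Two distinct words in the same coset of $G_S^n$ give a nonconstant solution. So a free set meets each of the $(|G|/|G_S|)^n$ cosets at most once.
\end{IEEEproof}

For example, consider $x_1+x_3=2x_2$ over $\Z_4$. The set $S=\{2\}$ gives $G_S=\{0,2\}$, and $\Lambda=2$. Since $\{0,1\}$ is free, the capacity is 2 and is attained at length one. For a system of genus one, by contrast, $\Lambda=|G|$. If that system is non-degenerate, then $G^n$ itself is not free, so the bound is strict at every length.

\section{When the Capacity Is Attained}\label{sec:main}

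Our first result settles \cite[Conjecture~4.4]{HT}.

\begin{theorem}\label{thm:field}
For every prime power $q$ and every $s\ge2$ there is a positive integer
\beq m\le\big(1+2e^s\,s!\,\ln q\big)^{s-1}\eeq
with the following property. Take any non-degenerate translation-invariant system of genus one in $s$ variables over $\F_q$, and any nonempty free set $A\subseteq\F_q^n$. Then $\F_q^{mn}$ contains a free set of size $|A|^m+1$. Consequently $\alpha(n)<\Theta^n$ for all $n$.
\end{theorem}

Without the genus condition, the coset bound accounts for all the exceptions.

\begin{theorem}\label{thm:group}
For any translation-invariant system over a finite abelian group, $\alpha(n)=\Theta^n$ if and only if $\alpha(n)=\Lambda^n$.
\end{theorem}

Linearity can be dropped as well.

\begin{theorem}\label{thm:hyper}
Let $R$ be any relation of genus one. If $\alpha(n)=\Theta^n$, then $V^n$ has exactly one free set of size $\alpha(n)$. In particular, if $R$ is non-degenerate and is preserved by a transitive group of permutations of $V$, then its capacity is not attained.
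\end{theorem}

Theorem~\ref{thm:hyper} applies to every vertex-transitive $s$-uniform hypergraph with $s\ge3$ and at least one edge, since an edge has $s$ distinct vertices. Examples include the corners $\big((x,y),(x+d,y),(x,y+d)\big)$ over any nontrivial finite abelian group. They also include sunflowers with $s$ petals over an alphabet of size at least $s$, where each coordinate is either constant or takes $s$ distinct values.

We prove these theorems in Sec.~\ref{sec:proofs}. The next two sections develop the construction on examples.

\section{An Example: A Cap of Size Nine}\label{sec:cap}

This example is a case of the theorem in \cite{HT}, and we include it only to introduce the method. Let $A$ and $A'$ be free sets of the same size, with $0\in A$ and $0\notin A'$. Define
\begin{align}
F_1&=\{(x,y):y\in A;\ \ x\in A'\text{ if }y=0,\ \ x\in A\text{ if }y\ne0\},\label{eq:F1}\\
F_2&=\{(x,y):x\in A;\ \ y\in A\text{ if }x=0,\ \ y\in A'\text{ if }x\ne0\}.\label{eq:F2}
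\end{align}
Words of $F_1$ draw $y$ first, and words of $F_2$ draw $x$ first. Both sets have size $|A|^2$, and both are free by Lemma~\ref{lemma:fiber}.

For the equation $x_1+x_2+x_3=0$ over $\F_3$, take $A=\{0,1\}$ and $A'=\{1,2\}$. Then
\beq F_1=\{10,20,01,11\},\qquad F_2=\{00,01,11,12\}.\eeq
By Lemma~\ref{lemma:fiber}, the eight words of $(\{1\}\times F_1)\cup(\{2\}\times F_2)$ form a cap. We claim that $000$ can be added to it.

A line through $000$ and two of these words would have first coordinates $0,1,2$. Its last two coordinates would therefore be $(0,0)$, some $(x,y)\in F_1$, and $(-x,-y)\in F_2$. There are two cases.
\begin{itemize}
\item Suppose $y\ne0$. Then $0$, $x$ and $-x$ all lie in $A$, so $x=0$. By \eqref{eq:F2}, $0$, $y$ and $-y$ then all lie in $A$, so $y=0$.
\item Suppose $y=0$. Then $x\in A'$, so $-x\ne0$. By \eqref{eq:F2}, $-y\in A'$, so $y\ne0$.
\end{itemize}
Both cases are contradictory, and we have a cap of size $2^3+1$.

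It helps to think of the two nonzero entries as players. The first player calls at $x$, by using $A'$, exactly when it hears nothing at $y$. The second player calls at $y$ exactly when it hears something at $x$. No outcome is consistent with both rules.

\section{An Example System: Longer Progressions}\label{sec:ap}

The same two sets handle progressions of length $k\ge4$, which are defined by $k-2$ equations and so lie outside the single-equation theorem.

\begin{prop}\label{prop:ap}
Let $p$ be prime and let $4\le k\le p$. For $k$-term progressions over $\F_p$, we have $\alpha(5n)\ge\alpha(n)^5+1$ for every $n$.
\end{prop}
\begin{IEEEproof}
Let $A\subset\F_p^n$ be a largest free set, translated so that $0\in A$. Let $A'$ be a translate of $A$ that misses $0$, and define $F_1,F_2$ by \eqref{eq:F1}--\eqref{eq:F2}. The graph on nonzero vectors that joins $u$ to $2u$ has maximum degree at most 2, so it has a proper coloring with three colors. Write the color of $u$ as a pair $(b_1(u),b_2(u))\in\{1,2\}^2$, and set
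\beq M=\{(u,f,g):u\in A',\ f\in F_{b_1(u)},\ g\in F_{b_2(u)}\}.\eeq
This set is free, has size $|A|^5$, and does not contain $0$.

Suppose $M\cup\{0\}$ contains a nonconstant progression. One of its entries must be $0$, say the $i$th, so the entries are $(j-i)\delta$ for $1\le j\le k$. Since $k\le p$, all the other entries are nonzero and lie in $M$. Since $k\ge4$, either $i+2\le k$ or $i-2\ge1$. Hence two of the entries have first components of the form $u$ and $2u$, and these have different colors.

It follows that in one of the two positions $f,g$, some entry uses $F_1$ and another uses $F_2$. Let $(\delta_x,\delta_y)$ be the part of $\delta$ in that position. If $\delta_y\ne0$, then every nonzero entry has $y\ne0$. So all entries have $x\in A$, which gives $\delta_x=0$. Then all entries have $y\in A$, which gives $\delta_y=0$. If instead $\delta_y=0$, an entry using $F_1$ has $x\in A'$, so $\delta_x\ne0$. An entry using $F_2$ then has $x\ne0$ and $y\in A'$, so $\delta_y\ne0$. Both cases are contradictory.
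\end{IEEEproof}

This proof relies on a special feature of progressions: at each coordinate, either no nonzero entry is $0$ or all of them are. Thus every call is heard by everyone. General systems lack this feature in two ways. A call may be heard by only some of the players. Moreover, two entries that have been assigned to the same player may behave differently. The next section deals with these difficulties in turn.

\section{The Relay Product}\label{sec:relay}

We return to an arbitrary relation $R\subseteq V^s$. All our main results follow from the next theorem.

\begin{theorem}[Extension Theorem]\label{thm:extend}
Let $A,A'\subseteq V$ be free sets of the same size, and let $z\in A\setminus A'$. Let $\kappa:V\to\{0,\ldots,K\}$ be a coloring in which $z$ is the only symbol of color $0$. Assume the following:
\begin{quote}
$(*)$ Every tuple in $R$ that contains both $z$ and a symbol $x\in A'$ also contains a symbol whose color is neither $0$ nor $\kappa(x)$.
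\end{quote}
Then $V^m$ contains a free set of size $|A|^m+1$, where $m$ is a positive integer depending only on $s$ and $K$, and
\beq m\le\big(1+2e^s\,s!\,\ln(K+1)\big)^{s-1}.\label{eq:mbound}\eeq
\end{theorem}

If $\kappa$ is injective, then $(*)$ says only that $\{z,x\}$ is free for every $x\in A'$. Colorings with fewer colors serve to reduce $m$. Note that $K\ge1$, because $A'$ is nonempty and misses $z$.

For the rest of this section we fix the data of the theorem and put $r=s-1$. We write $\zbf$ for the word $(z,\ldots,z)$ of any length. The \emph{pattern} of a word is the word obtained by replacing each symbol with its color.

\subsection{Passing On a Call}

There are $r$ players, numbered $1,\ldots,r$. Let $T$ be the set of nonempty sequences of distinct players, so that
\beq |T|=r!\sum_{j=0}^{r-1}\frac1{j!}<e\,r!.\label{eq:Tsize}\eeq
We use $T$ as a set of coordinates. The \emph{owner} of $\sigma\in T$ is its last element. If $\sigma$ has length at least two, its \emph{parent} is obtained by deleting that element. An \emph{extension} of $\sigma$ is a strictly longer sequence in $T$ that begins with $\sigma$.

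A word $f\in V^T$ \emph{hears} $\sigma$ if $f(\sigma)\ne z$. It is \emph{ready} at $\sigma$ if both of the following hold:
\begin{description}
\item[\textbf{A}] Either $\sigma$ has length one, or $f$ hears the parent of $\sigma$.
\item[\textbf{B}] The word $f$ hears no extension of $\sigma$.
\end{description}
For each player $c$, let $F_c$ be the set of all $f\in V^T$ such that, for every $\sigma\in T$,
\beq
f(\sigma)\in\begin{cases}A'&\text{if $c$ owns $\sigma$ and $f$ is ready at $\sigma$,}\\ A&\text{otherwise.}\end{cases}\label{eq:Fc}
\eeq
Table~\ref{table:three} shows part of this rule for three players. For two players, the coordinates $1$ and $12$ are the $x$ and $y$ of \eqref{eq:F1}--\eqref{eq:F2}.

\begin{table}
\caption{The coordinates beginning with 1 when there are three players.}\label{table:three}
\centering
\begin{tabular}{ccl}
Coordinate & Owner & The owner uses $A'$ when it\\
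\hline
1 & 1 & hears none of 12, 13, 123, 132\\
12 & 2 & hears 1 and does not hear 123\\
13 & 3 & hears 1 and does not hear 132\\
123 & 3 & hears 12\\
132 & 2 & hears 13
\end{tabular}
\end{table}

\begin{lemma}\label{lemma:sets}
Each $F_c$ is free, has size $|A|^{|T|}$, and does not contain $\zbf$.
\end{lemma}
\begin{IEEEproof}
No player is repeated in a sequence. So if $c$ owns $\sigma$, then $c$ owns neither the parent of $\sigma$ nor any extension of $\sigma$. Readiness at the coordinates owned by $c$ therefore depends only on the other coordinates.

To build a word of $F_c$, first choose arbitrary symbols of $A$ at the coordinates that $c$ does not own. This choice specifies, for each remaining coordinate, whether its symbol is to be drawn from $A$ or from $A'$. The size follows from $|A|=|A'|$, and freeness follows from Lemma~\ref{lemma:fiber}. Finally, $\zbf$ is ready at the sequence $(c)$, but $z\notin A'$. So $\zbf\notin F_c$.
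\end{IEEEproof}

The following lemma is the heart of the construction.

\begin{lemma}\label{lemma:relay}
Let $(x^1,\ldots,x^s)$ be a solution in $V^T$. Give each entry a label in $\{0,\ldots,r\}$, using the label $0$ and at least one other. Suppose that every entry labeled $0$ equals $\zbf$, and that every entry labeled $c\ne0$ lies in $F_c$. Then two entries with the same nonzero label have different patterns.
\end{lemma}
\begin{IEEEproof}
Suppose that entries with the same label always have the same pattern. Let $P$ be the set of nonzero labels used. The pattern of a word determines which coordinates it hears and where it is ready. So for $c\in P$ we may say that \emph{player $c$} hears $\sigma$, or is ready at $\sigma$. Call $\sigma$ \emph{active} if its owner is in $P$ and is ready at $\sigma$. We establish four facts.

\emph{1) No player in $P$ hears an inactive coordinate.} If $\sigma$ is inactive, then by \eqref{eq:Fc} all entries have a symbol of $A$ at $\sigma$. This includes those labeled $0$, since $z\in A$. As $A$ is free, these symbols are all equal, and one of them is $z$.

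\emph{2) An active coordinate is heard by a player in $P$ other than its owner.} If $\sigma$ is active, the entries labeled by its owner have symbols of $A'$ at $\sigma$, all of one color. The entries labeled $0$ have the symbol $z$. By $(*)$, some entry has a symbol of a third color. The label of that entry is neither $0$ nor the owner, and its symbol is not $z$.

\emph{3) Every nonempty prefix of an active coordinate is active.} If $\sigma$ is active and has a parent, then by (A) its owner hears the parent. So the parent is active by fact~1. Now repeat.

\emph{4) Some coordinate is active.} Take any $c\in P$. If $(c)$ is inactive, then (B) fails for player $c$ there. So $c$ hears an extension of $(c)$, which is active by fact~1.

Now let $\sigma$ be an active coordinate of greatest length. By fact~2, it is heard by some $c\in P$ other than its owner. We consider two cases.
\begin{itemize}
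\item \emph{Player $c$ occurs in $\sigma$.} Let $\rho$ be the prefix of $\sigma$ that ends with $c$. Then $\sigma$ is an extension of $\rho$. By fact~3, $\rho$ is active, so $c$ is ready at $\rho$. By (B), $c$ does not hear $\sigma$, a contradiction.
\item \emph{Player $c$ does not occur in $\sigma$.} Then $\sigma c$ is a coordinate, and $c$ hears its parent. Every extension of $\sigma c$ is longer than $\sigma$ and so is inactive. By fact~1, $c$ hears none of these extensions. Thus $\sigma c$ is active, contradicting the choice of $\sigma$.
\end{itemize}
\end{IEEEproof}

\subsection{Splitting the Players}

Lemma~\ref{lemma:relay} does not by itself exclude a solution. It shows that some player must split into entries with different patterns. We therefore assign players afresh, according to the patterns seen so far, and apply the lemma again. Since a solution has only $s$ entries, the splitting cannot go on forever. The assignments come from the following standard lemma, proved in the Appendix.

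\begin{lemma}\label{lemma:hash}
Let $U$ be a nonempty finite set, and let $h=\lceil e^r r\ln(2|U|)\rceil$. There are maps $\chi_1,\ldots,\chi_h:U\to\{1,\ldots,r\}$ such that, for every subset of $U$ of size at most $r$, one of the maps is injective on that subset.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:extend}]
We define sets $M_j\subseteq V^{m_j}$ for $j=0,\ldots,r$. Let $m_0=0$, and let $M_0$ consist of the empty word. Given $M_j$, apply Lemma~\ref{lemma:hash} to $U=\{0,\ldots,K\}^{m_j}$ to obtain maps $\chi_1,\ldots,\chi_{h_j}$. Writing $\kappa(x)$ for the pattern of $x$, set
\begin{align}
M_{j+1}&=\big\{(x,f_1,\ldots,f_{h_j}):x\in M_j,\ f_\ell\in F_{\chi_\ell(\kappa(x))}\text{ for all }\ell\big\},\label{eq:round}\\
m_{j+1}&=m_j+h_j|T|.
\end{align}
The \emph{relay product} is $M=M_r$, of length $m=m_r$. By Lemmas~\ref{lemma:fiber} and~\ref{lemma:sets}, $M$ is free, has size $|A|^m$, and does not contain $\zbf$. We show that $M\cup\{\zbf\}$ is free.

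Suppose it contains a nonconstant solution. At least one entry is $\zbf$, because $M$ is free. Hence between $1$ and $r$ of the entries lie in $M$. Let $n_j$ be the number of distinct patterns among the prefixes of length $m_j$ of these entries. Then $n_0=1$, and $n_j\le r$ for every $j$.

Fix $j<r$. Among the maps used in \eqref{eq:round}, choose a map $\chi_\ell$ that is injective on these $n_j$ patterns. Label each entry in $M$ by the value of $\chi_\ell$ on the pattern of its prefix, and label the remaining entries $0$. Restricted to the coordinates of $f_\ell$, the solution satisfies the hypotheses of Lemma~\ref{lemma:relay}. So two entries with the same nonzero label have different patterns on those coordinates. By injectivity, their prefixes of length $m_j$ have the same pattern. Therefore $n_{j+1}\ge n_j+1$. It follows that $n_r\ge r+1$, a contradiction.

It remains to bound $m$, which by construction depends only on $s$ and $K$. Since $K\ge1$, we have $\ln\big(2(K+1)^{m_j}\big)\le(m_j+1)\ln(K+1)$. The number rounded up in Lemma~\ref{lemma:hash} exceeds 1, so
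\beq h_j\le2e^r r\,(m_j+1)\ln(K+1).\eeq
Combining this with \eqref{eq:Tsize} and $r\cdot r!\le s!$ gives
\beq m_{j+1}+1\le(m_j+1)\big(1+2e^s\,s!\,\ln(K+1)\big).\eeq
Iterating $r$ times proves \eqref{eq:mbound}.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thm:field}--\ref{thm:hyper}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:field}}

Take the alphabet $V=\F_q^n$, and translate $A$ so that it contains $z=0$. The system is non-degenerate, so there is a $w\in V\setminus A$. The set $A'=A-w$ is free, has the same size as $A$, and misses $0$. Give $0$ the color $0$, and color each nonzero vector by the value of its first nonzero coordinate. This uses $K=q-1$ nonzero colors.

To verify $(*)$, consider a solution in $V$ containing both $0$ and a vector $x\in A'$. Look at the first coordinate at which some entry is nonzero. The values there form a solution over $\F_q$ that contains $0$ and is not constant. Since the system has genus one, these values include two distinct nonzero elements $a$ and $b$. All earlier coordinates vanish, so the entries with these values have colors $a$ and $b$. At least one of these colors differs from $\kappa(x)$.

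Theorem~\ref{thm:extend} now gives a free set of size $|A|^m+1$ in $\F_q^{mn}$, with the stated bound on $m$. Taking $|A|=\alpha(n)$, we conclude that $\Theta^{mn}\ge\alpha(mn)>\alpha(n)^m$.

\subsection{Proof of Theorem~\ref{thm:group}}

Theorem~\ref{thm:coset} gives $\Theta\le\Lambda$, so $\alpha(n)=\Lambda^n$ implies $\alpha(n)=\Theta^n$.

For the converse, suppose that $\alpha(n)<\Lambda^n$. Choose $k$ so large that $2^s\alpha(n)^k\le\Lambda^{nk}$. Let $V=G^{nk}$, and let $A\subseteq V$ be the $k$th power of a largest free subset of $G^n$, translated so that $0\in A$. Let
\beq W=\bigcup_S G_S^{nk}.\eeq
There are fewer than $2^s$ sets $S$, and each subgroup in the union has size at most $|V|/\Lambda^{nk}$. Hence $|W|\,|A|<|V|$, and we may choose $w\notin W-A$. The free set $A'=A+w$ is then disjoint from $W$. In particular, $0\notin A'$.

A solution taking exactly the two values $0$ and $x$ would have $x\in W$. So $\{0,x\}$ is free for every $x\in A'$, and $(*)$ holds for an injective coloring with $z=0$. By Theorem~\ref{thm:extend}, $\alpha(nkm)>\alpha(n)^{km}$ for some $m$. Thus $\alpha(n)<\Theta^n$.

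\subsection{Proof of Theorem~\ref{thm:hyper}}

Suppose $V^n$ has two distinct free sets $A$ and $A'$ of size $\alpha(n)$. Choose $z\in A\setminus A'$. Since $R$ has genus one, every two-element subset of $V^n$ is free, so $(*)$ holds for an injective coloring. Theorem~\ref{thm:extend}, applied to the alphabet $V^n$, gives $\alpha(nm)>\alpha(n)^m$ for some $m$. Hence $\alpha(n)<\Theta^n$, which proves the first statement.

Now suppose a transitive group preserves $R$. Acting separately on each coordinate, its $n$th power is transitive on $V^n$ and preserves solutions. A unique largest free set would be invariant under this action, and so would be all of $V^n$. This is impossible when $R$ is non-degenerate.

\section{Necessity of the Genus Condition}\label{sec:sharp}

The genus condition cannot be dropped from Theorem~\ref{thm:hyper}. The relation ``equal or adjacent'' on the pentagon is non-degenerate and has a transitive symmetry group, but its capacity is attained at length two \cite{Lovasz}. The example of Sec.~\ref{sec:coset} shows that the capacity can also be attained for a linear equation over a group.

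On the other hand, the presence of two-valued solutions does not guarantee that the capacity is attained. Theorem~\ref{thm:group} tells us how to decide, as the next proposition illustrates. We continue to forbid all nonconstant solutions, including those with a repeated entry.

\begin{prop}
Let $N\ge2$. The capacity of $x_1+x_3=2x_2$ over $\Z_N$ is attained if and only if $N=2$ or $N=4$.
\end{prop}
\begin{IEEEproof}
For odd $N$, the equation is non-degenerate and has genus one. So $\alpha(n)<N^n=\Lambda^n$ for all $n$, and Theorem~\ref{thm:group} applies.

For even $N$, the only nontrivial $G_S$ is $H=\{0,N/2\}$, so $\Lambda=N/2$. The free sets $\{0\}$ and $\{0,1\}$ meet the coset bound for $N=2$ and $N=4$ respectively.

Let $N\ge6$ be even, and suppose that $A\subseteq\Z_N^n$ is free of size $(N/2)^n$. Then $A$ meets every coset of $H^n$. Since $|A|>2^n$, there are distinct $x_1,x_3\in A$ that agree modulo 2 in every coordinate. The solutions $x_2$ of $2x_2=x_1+x_3$ then form a coset of $H^n$, so one of them lies in $A$. This is a nonconstant solution, a contradiction. Hence $\alpha(n)<\Lambda^n$ for all $n$, and Theorem~\ref{thm:group} applies again.
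\end{IEEEproof}

\section{Conclusion}

We have proved that no finite solution-free set determines the capacity of a non-degenerate linear system of genus one, as conjectured by Hametner and Tyrrell. The same holds for all vertex-transitive uniform hypergraphs with edges of size at least three. For linear systems of arbitrary genus, the only exceptions are those that meet the coset bound.

The gain is a single point in a set of size $|A|^m$. This is far too small to change any numerical record appreciably, and our results do not determine any new capacity. Two stronger statements remain open. The first is that $\alpha(n)=o(\Theta^n)$ for every non-degenerate system of genus one. The second is that no combinatorial degeneration in the sense of \cite{CFTZ} attains the capacity of such a system. Lemma~\ref{lemma:relay} does not give the second, because it needs $A$ to be exactly free.

\appendix[Proof of Lemma~\ref{lemma:hash}]

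Choose the $h$ maps independently and uniformly at random. A random map is injective on a given set of size at most $r$ with probability at least $r!/r^r\ge e^{-r}$. So the probability that all $h$ maps fail on this set is at most
\beq (1-e^{-r})^h\le\exp(-he^{-r})\le(2|U|)^{-r}.\eeq
There are at most $|U|^r$ nonempty subsets of size at most $r$. The probability that all the maps fail on some such subset is therefore at most $2^{-r}<1$.

\end{document}
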